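\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\MA}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\MS}{\mathcal S}
\newcommand{\MG}{\mathcal G}
\newcommand{\ML}{\mathcal L}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Markov complexity of monomial curves by sign-patterns]{Markov complexity of monomial curves in $\Aff^3$ by sign-patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\MA=\{n_1,n_2,n_3\}$ define a monomial curve in $\Aff^3$. Charalambous, Thoma and Vladoiu proved that every Lawrence lifting $\MA^{(r)}$ has only one minimal Markov basis, and they described it. The resulting Markov complexity is two for complete intersections and three for all other curves. We give a short proof of this theorem, based on one observation about the signs in a matrix with three columns. The proof also shows that the minimal Markov basis of $\MA^{(r)}$ is distance reducing.
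\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field and let $\MA=\{{\bf a}_1,\ldots,{\bf a}_n\}$ be a configuration of nonzero vectors of $\NN^m$, arranged as the columns of a matrix $A$. Its lattice of relations is $\ML(\MA)=\Ker_\ZZ(A)$. For an integer vector ${\bf u}$ we write ${\bf u}^+$ and ${\bf u}^-$ for its positive and negative parts and ${\bf u}(l)$ for its $l$-th coordinate. Inequalities are meant coordinatewise. The binomials $x^{{\bf u}^+}-x^{{\bf u}^-}$ with ${\bf u}\in\ML(\MA)$ generate the toric ideal $I_\MA\subset\Bbbk[x_1,\ldots,x_n]$. Since the ${\bf a}_i$ are nonzero, every nonzero element of $\ML(\MA)$ has both a positive and a negative coordinate.

Two points of $\NN^n$ lie in the same {\em fiber} if their difference is in $\ML(\MA)$. A finite set $\MM\subset\ML(\MA)$ is a {\em Markov basis} if any two points of a fiber are joined by a path inside that fiber whose steps belong to $\pm\MM$. Equivalently, the binomials of $\MM$ generate $I_\MA$, see \cite[Theorem 3.1]{DS}. The union of the inclusion-minimal Markov bases is the {\em universal Markov basis} $\MM(\MA)$, and their intersection is the set $\MS(\MA)$ of {\em indispensable} elements. A nonzero ${\bf g}\in\ML(\MA)$ belongs to the {\em Graver basis} $\MG(\MA)$ if ${\bf 0}$ and ${\bf g}$ are the only ${\bf h}\in\ML(\MA)$ with ${\bf h}^+\le{\bf g}^+$ and ${\bf h}^-\le{\bf g}^-$. This set is finite, see \cite[Chapters 4 and 7]{St}. Whenever bases are compared or counted, ${\bf u}$ and $-{\bf u}$ are regarded as one element.

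For $r\ge2$, the {\em Lawrence lifting} $\MA^{(r)}$ is given by the columns of
\[
\begin{pmatrix} A& & \\ &\ddots& \\ & &A\\ I_n&\cdots&I_n\end{pmatrix}\qquad(r\text{ copies of }A).
\]
Thus $\ML(\MA^{(r)})$ consists of the $r\times n$ matrices ${\bf v}$ whose rows ${\bf v}_1,\ldots,{\bf v}_r$ lie in $\ML(\MA)$ and whose column sums vanish. The number of nonzero rows is the {\em type} of ${\bf v}$. The {\em Markov complexity} $m(\MA)$ is the maximum type that occurs in the sets $\MM(\MA^{(r)})$, $r\ge2$. Santos and Sturmfels proved that it is finite, and asked for its value when $\MA$ consists of three pairwise coprime positive integers, see \cite[Theorem 1 and Example 6]{SS}.

Charalambous, Thoma and Vladoiu settled the question for all monomial curves $\MA=\{n_1,n_2,n_3\}$ in \cite[Theorems 2.6 and 3.4]{CTV}. They found that $m(\MA)=2$ when $I_\MA$ is a complete intersection, that is, generated by two elements, and that $m(\MA)=3$ otherwise. They also showed that $\MM(\MA^{(r)})=\MS(\MA^{(r)})$ and listed the elements of this set. Their proof first characterizes $\MM(\MA)$ by means of strongly semiconformal decompositions. It then expands each row of an element of $\ML(\MA^{(r)})$ in a Markov basis of $\MA$ and constructs a decomposition by comparing the coefficients. This takes a long case analysis, carried out once for each of the two kinds of curves. We know of no other proof. The result is special to $\Aff^3$, since Kosta and Thoma showed in \cite{KT} that monomial curves in $\Aff^4$ have unbounded Markov complexity; see also \cite{OTV}.

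In this paper we prove both theorems of \cite{CTV} without decompositions and without expanding rows in a basis. The idea is as follows. Suppose that one row of ${\bf v}\in\ML(\MA^{(r)})$ has its only positive entry in the same column in which another row has its only negative entry. Then an element of type $2$ brings ${\bf v}^+$ and ${\bf v}^-$ closer together. If there is no such pair of rows, the zero column sums force ${\bf v}$ or $-{\bf v}$ to have three rows with signs
\[
-++,\qquad +-+,\qquad ++-.
\]
In that case one explicit element brings ${\bf v}^+$ and ${\bf v}^-$ closer. It has type $2$ for complete intersections and type $3$ otherwise.

Section~\ref{sec:criterion} contains a criterion for a set to be the unique minimal Markov basis. It combines two known devices: the distance reduction of Takemura and Aoki \cite{TA2}, and the indispensability of an element whose fiber has two points, see \cite{TA1} and \cite[Corollary 2.10]{CKT}. In Section~\ref{sec:signs} we prove the above statement on signs, Lemma~\ref{signs}. Sign-patterns of single rows already appear in \cite{He} and \cite{CTV}; this lemma on the whole matrix is what replaces the case analysis. The two theorems follow in Sections~\ref{sec:nci} and~\ref{sec:ci}, see Theorems~\ref{nci} and~\ref{ci}. The bases they describe are those found in \cite{CTV}. Apart from the finiteness of the Graver basis, we quote only two classical facts of Herzog \cite{He} about the ideal $I_\MA$ itself, Propositions~\ref{herzognci} and~\ref{herzogci}. Both are also used in \cite{CTV}.

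\section{Uniqueness of the minimal Markov basis}\label{sec:criterion}

In this section $\MA$ is arbitrary and $r\ge2$. Given ${\bf v},{\bf w}\in\ML(\MA^{(r)})$, we say that ${\bf w}$ {\bf reduces} ${\bf v}$ if ${\bf w}^-\le{\bf v}^-$ and there is a position at which both ${\bf v}$ and ${\bf w}$ are positive.

\begin{Lemma}\label{criterion}
Let $T=-T$ be a finite set of nonzero elements of $\ML(\MA^{(r)})$ with the following properties.
\begin{enumerate}
\item[(a)] For each nonzero ${\bf v}\in\ML(\MA^{(r)})$, some element of $T$ reduces ${\bf v}$ or $-{\bf v}$.
\item[(b)] If ${\bf w}\in T$, ${\bf y}\in\ML(\MA^{(r)})$ and ${\bf y}^-\le{\bf w}^-$, then ${\bf y}={\bf 0}$ or ${\bf y}={\bf w}$.
\end{enumerate}
Then $T$ is the unique minimal Markov basis of $\MA^{(r)}$, so that $\MM(\MA^{(r)})=\MS(\MA^{(r)})=T$.
\end{Lemma}

\begin{proof}
Let ${\bf p}\ne{\bf q}$ lie in one fiber and put ${\bf v}={\bf p}-{\bf q}$. We join ${\bf p}$ to ${\bf q}$ by induction on $\|{\bf v}\|_1$. By (a), after interchanging ${\bf p}$ and ${\bf q}$ if necessary, some ${\bf w}\in T$ reduces ${\bf v}$. As ${\bf q}\ge{\bf v}^-\ge{\bf w}^-$, the point ${\bf q}+{\bf w}$ lies in the fiber. Moreover
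\[
{\bf v}-{\bf w}=({\bf v}^+-{\bf w}^+)-({\bf v}^--{\bf w}^-)\le{\bf v}^+-{\bf w}^+ .
\]
Hence $({\bf v}-{\bf w})^+\le{\bf v}^+$, with strict inequality at a position where ${\bf v}$ and ${\bf w}$ are both positive. The entries of an element of $\ML(\MA^{(r)})$ add up to zero, so its $1$-norm is twice that of its positive part. Therefore $\|{\bf v}-{\bf w}\|_1<\|{\bf v}\|_1$, and by induction ${\bf p}$ is joined to ${\bf q}+{\bf w}$. Thus $T$ is a Markov basis.

For ${\bf w}\in T$, the fiber of ${\bf w}^-$ consists of the points ${\bf w}^-+{\bf y}$ with ${\bf y}\in\ML(\MA^{(r)})$ and ${\bf y}^-\le{\bf w}^-$. By (b) it equals $\{{\bf w}^-,{\bf w}^+\}$. Hence every Markov basis contains ${\bf w}$ up to sign.
\end{proof}

When checking (b), note that ${\bf y}^-\le{\bf w}^-$ forces ${\bf y}$ to vanish in every row in which ${\bf w}$ vanishes, because a row without negative entries is zero.

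Let $T_2\subset\ML(\MA^{(r)})$ be the set of elements of type $2$ whose nonzero rows are ${\bf g}$ and $-{\bf g}$ for some ${\bf g}\in\MG(\MA)$. Up to sign it has $k\binom r2$ elements, where $k=|\MG(\MA)|$. Part (i) of the next lemma is the familiar argument for the ordinary Lawrence lifting, cf.\ \cite[Theorem 7.1]{St}.

\begin{Lemma}\label{typetwo}
The following hold.
\begin{enumerate}
\item[(i)] The set $T_2$ has property {\rm(b)} of Lemma~\ref{criterion}.
\item[(ii)] Let ${\bf v}\in\ML(\MA^{(r)})$. Suppose that for some $i,j$ and some nonzero ${\bf h}\in\ML(\MA)$ we have
\[
{\bf h}^-\le{\bf v}_i^-,\qquad {\bf h}^+\le{\bf v}_j^-,\qquad \supp({\bf h}^+)\subseteq\supp({\bf v}_i^+).
\]
Then an element of $T_2$ reduces ${\bf v}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let ${\bf w}\in T_2$ have nonzero rows ${\bf g},-{\bf g}$, and let ${\bf y}^-\le{\bf w}^-$. The other rows of ${\bf y}$ vanish, so the two corresponding rows of ${\bf y}$ are of the form ${\bf h},-{\bf h}$, with ${\bf h}^-\le{\bf g}^-$ and ${\bf h}^+\le{\bf g}^+$. Hence ${\bf h}={\bf 0}$ or ${\bf h}={\bf g}$.

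(ii) The last two conditions imply $i\ne j$. Among the nonzero ${\bf g}\in\ML(\MA)$ with ${\bf g}^+\le{\bf h}^+$ and ${\bf g}^-\le{\bf h}^-$ choose one of least $1$-norm; it lies in $\MG(\MA)$. Let ${\bf w}\in T_2$ have rows ${\bf w}_i={\bf g}$ and ${\bf w}_j=-{\bf g}$. Then ${\bf w}^-\le{\bf v}^-$, and both ${\bf v}_i$ and ${\bf w}_i$ are positive on the nonempty set $\supp({\bf g}^+)$.
\end{proof}

\section{Sign-patterns for monomial curves in $\Aff^3$}\label{sec:signs}

From now on $\MA=\{n_1,n_2,n_3\}$ consists of positive integers with greatest common divisor $1$. Let ${\bf e}_1,{\bf e}_2,{\bf e}_3$ be the standard basis of $\ZZ^3$. Following Herzog, let $c_l$ be the least positive integer such that $c_ln_l$ is a nonnegative integer combination of the other two members of $\MA$. By this definition, for ${\bf h}\in\ML(\MA)$,
\begin{equation}\label{min}
\text{if ${\bf h}(l)$ is the only negative coordinate of ${\bf h}$, then }\ {\bf h}(l)\le-c_l .
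\end{equation}

The following lemma is the main step. It holds for both kinds of curves.

\begin{Lemma}\label{signs}
Let ${\bf 0}\ne{\bf v}\in\ML(\MA^{(r)})$, and suppose that no element of $T_2$ reduces ${\bf v}$ or $-{\bf v}$. Then, after permuting the rows and possibly replacing ${\bf v}$ by $-{\bf v}$, the rows ${\bf v}_1,{\bf v}_2,{\bf v}_3$ have sign-patterns
\[
-++,\qquad +-+,\qquad ++-.
\]
In particular $r\ge3$, and ${\bf v}_l^-\ge c_l{\bf e}_l$ for $l=1,2,3$.
\end{Lemma}

\begin{proof}
Let $P$ be the set of all $l\in\{1,2,3\}$ such that some row of ${\bf v}$ has its only positive entry in column $l$. Define $N$ in the same way with negative entries. Replacing ${\bf v}$ by $-{\bf v}$ interchanges $P$ and $N$.

First, $P\cap N=\emptyset$. Otherwise there are rows with ${\bf v}_i^+=a{\bf e}_l$ and ${\bf v}_j^-=b{\bf e}_l$, where $a,b>0$. Passing to $-{\bf v}$ if necessary, we may assume that $a\le b$. Then Lemma~\ref{typetwo}(ii) applies with ${\bf h}={\bf v}_i$, contrary to the hypothesis.

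Second, $|N|\ne1$. Indeed, let $l\in N$. Column $l$ adds up to zero, so some row is positive in column $l$. As $l\notin P$, this row has a second positive entry. Its remaining entry is negative and gives a second element of $N$. By symmetry $|P|\ne1$.

Two disjoint subsets of $\{1,2,3\}$ cannot both have at least two elements, so we may assume that $P=\emptyset$. Then every nonzero row has two positive entries and one negative entry. Consequently no column of ${\bf v}$ is zero, so each column contains a negative entry. These three entries lie in three rows with the stated sign-patterns. The inequalities follow from \eqref{min}.
\end{proof}

\section{Markov complexity of the curves that are not complete intersections}\label{sec:nci}

We use the following part of \cite[Propositions 3.2, 3.3 and Theorem 3.8]{He}.

\begin{Proposition}[Herzog]\label{herzognci}
If $I_\MA$ is not a complete intersection, then there are ${\bf u}_1,{\bf u}_2,{\bf u}_3\in\ML(\MA)$ with sign-patterns $-++$, $+-+$, $++-$ such that ${\bf u}_l(l)=-c_l$ for $l=1,2,3$ and ${\bf u}_1+{\bf u}_2+{\bf u}_3={\bf 0}$.
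\end{Proposition}

Let $T_3\subset\ML(\MA^{(r)})$ consist of the elements of type $3$ whose nonzero rows are ${\bf u}_1,{\bf u}_2,{\bf u}_3$ in some order, together with their negatives. Up to sign it has $6\binom r3$ elements.

\begin{Theorem}[{\cite[Theorem 2.6]{CTV}}]\label{nci}
Suppose that $I_\MA$ is not a complete intersection. For every $r\ge2$ the unique minimal Markov basis of $\MA^{(r)}$ is $T_2\cup T_3$. Hence $\MM(\MA^{(r)})=\MS(\MA^{(r)})$, this set has $k\binom r2+6\binom r3$ elements, where $k=|\MG(\MA)|$, and $m(\MA)=3$.
\end{Theorem}

\begin{proof}
We apply Lemma~\ref{criterion} to $T_2\cup T_3$, which is invariant under row permutations and change of sign. For $r\ge3$ let ${\bf w}\in T_3$ have first three rows ${\bf u}_1,{\bf u}_2,{\bf u}_3$.

For (a), we need only consider ${\bf v}$ as in the conclusion of Lemma~\ref{signs}. Then ${\bf w}_l^-=c_l{\bf e}_l\le{\bf v}_l^-$ for $l=1,2,3$, and both ${\bf v}_1(2)$ and ${\bf w}_1(2)$ are positive. So ${\bf w}$ reduces ${\bf v}$.

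Property (b) says that the fiber of an element has two points, and this is unaffected by its sign. By Lemma~\ref{typetwo}(i) it therefore suffices to check (b) for ${\bf w}$. Let ${\bf y}^-\le{\bf w}^-$ and suppose that ${\bf y}_l\ne{\bf 0}$. Then $l\le3$ and ${\bf y}_l^-\le c_l{\bf e}_l$, so ${\bf y}_l(l)=-c_l$ by \eqref{min}. Put ${\bf h}={\bf y}_l-{\bf u}_l$. Then ${\bf h}(l)=0$, and for $\{i,j,l\}=\{1,2,3\}$ we have
\[
{\bf h}(j)\ge-{\bf u}_l(j)=-c_j+{\bf u}_i(j)>-c_j .
\]
If ${\bf h}$ were nonzero, it would have exactly one negative coordinate, and this would contradict \eqref{min}. Hence each of the first three rows ${\bf y}_l$ is ${\bf 0}$ or ${\bf u}_l$, and the other rows vanish. The rows of ${\bf y}$ add up to zero, whereas no one or two of the vectors ${\bf u}_l$ do. Thus ${\bf y}={\bf 0}$ or ${\bf y}={\bf w}$.
\end{proof}

\begin{Example}
For $\MA=\{3,4,5\}$ we have ${\bf u}_1=(-3,1,1)$, ${\bf u}_2=(1,-2,1)$ and ${\bf u}_3=(2,1,-2)$. Each arrow below subtracts a reducing element:
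\[
\begin{pmatrix}-7&4&1\\3&-6&3\\4&2&-4\end{pmatrix}\to
\begin{pmatrix}-4&3&0\\2&-4&2\\2&1&-2\end{pmatrix}\to
\begin{pmatrix}0&0&0\\-2&-1&2\\2&1&-2\end{pmatrix}\to{\bf 0}.
\]
The first matrix has $P=\emptyset$, and we subtract ${\bf w}\in T_3$. The second has $2\in P\cap N$, and we subtract the element of $T_2$ with rows $(-4,3,0)$, $(4,-3,0)$, ${\bf 0}$. The third belongs to $T_2$.
\end{Example}

\section{Markov complexity of the complete intersection curves}\label{sec:ci}

Here we use the following part of \cite[Proposition 3.4 and Theorem 3.8]{He}.

\begin{Proposition}[Herzog]\label{herzogci}
If $I_\MA$ is a complete intersection, then $c_in_i=c_jn_j$ for some $i\ne j$.
\end{Proposition}

\begin{Theorem}[{\cite[Theorem 3.4]{CTV}}]\label{ci}
Suppose that $I_\MA$ is a complete intersection. For every $r\ge2$ the unique minimal Markov basis of $\MA^{(r)}$ is $T_2$. Hence $\MM(\MA^{(r)})=\MS(\MA^{(r)})$, this set has $k\binom r2$ elements, where $k=|\MG(\MA)|$, and $m(\MA)=2$.
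\end{Theorem}

\begin{proof}
Renumber so that $c_1n_1=c_2n_2$, and put ${\bf h}=(-c_1,c_2,0)\in\ML(\MA)$. We apply Lemma~\ref{criterion} to $T_2$. Property (b) is Lemma~\ref{typetwo}(i). If (a) fails for ${\bf v}$, then we may assume that ${\bf v}$ is as in the conclusion of Lemma~\ref{signs}. Then ${\bf h}^-\le{\bf v}_1^-$, ${\bf h}^+\le{\bf v}_2^-$ and ${\bf v}_1(2)>0$. By Lemma~\ref{typetwo}(ii) an element of $T_2$ reduces ${\bf v}$, a contradiction.
\end{proof}

\begin{Remark}
In the proof of Lemma~\ref{criterion} each step lowers the $1$-norm by at least $2$. Thus, for every monomial curve $\MA$ in $\Aff^3$ and every $r\ge2$, the minimal Markov basis of $\MA^{(r)}$ is distance reducing in the sense of \cite{TA2}. It joins two points ${\bf p},{\bf q}$ of a fiber in at most $\frac12\|{\bf p}-{\bf q}\|_1$ steps. The curve itself need not have this property: Clarke and Kosta observe in \cite[Section 3]{CK} that the unique minimal Markov basis of $\{3,5,11\}$ is not distance reducing.
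\end{Remark}

\end{document}
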